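# Exact gravitational waveforms from an iterated quasi-spherical scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-spherical approximation is extended to a sequence of approximations, each obtained from ordinary differential equations at finitely many angles. The sequence is proved to converge to the exact vacuum space-time and its Bondi news, faster than any power of the number of steps, without assuming approximate symmetry, weak fields or analyticity. Its domain of validity is determined exactly.

---

The waveform emitted by a black-hole merger is defined at future null infinity $\mathscr I^+$, whereas most simulations of the source end at finite radius. The gap is usually bridged by characteristic codes [1]. Their standard formulations are only weakly hyperbolic [2], though symmetric hyperbolic reductions have recently been found [3]. A much simpler proposal is Hayward's quasi-spherical approximation [4], in which the dual-null Einstein equations are truncated until they can be integrated independently at each angle. It has been tested on Kerr black holes [5] and extended to a second approximation which retains the terms quadratic in the shears [6]. Neither approximation comes with an error bound or a systematic way of reducing the error, and the domain of validity was left open in [4].

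This article shows that the truncation error can be removed while keeping the angle-by-angle integration. There are four results.

- **(A)** A sequence of quasi-spherical integrations, called sweeps, converges to any smooth vacuum space-time with a regular dual-null foliation, uniformly up to $\mathscr I^+$. After $n$ sweeps the error is smaller than any power of $1/n$. It is exponentially small if the fields are analytic in angle.
- **(B)** Conversely, if the approximations remain bounded in a specified sense, then such a space-time exists.
- **(C)** The scheme can be made fully discrete, with any prescribed order of accuracy.
- **(D)** The original approximation can have a relative error of order one for arbitrarily weak waves. Moreover, the restriction on angular resolution used in (A) is necessary, already in linear theory.

The method is to restore the discarded angular derivatives as a source, evaluated on the previous sweep and restricted to a band of spherical harmonics. To keep this stable as the band widens, the Einstein equations are first put in a symmetric hyperbolic form which is regular at $\mathscr I^+$ and whose non-derivative part contains the quasi-spherical equations. Symmetric hyperbolic and conformally regular characteristic systems go back to Friedrich and Stewart [7]; see also [8]. Here a null coordinate is used as the conformal factor, so that the conformal Ricci tensor need not be evolved. The numerical ingredients are known in other settings as waveform relaxation [9], hyperinterpolation [10] and the energy method for nonlinear discretizations [11].

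The closest earlier work is that of Wu [12], who iterates a different set of dual-null transport equations, with Galerkin projection, on finite domains. That method is supported by numerical experiments and by an estimate of the metric error in terms of the Ricci residual. For analytic data there are also constructions of Cauchy–Kovalevskaya type [13]. The present author knows of no earlier proof that such an iteration converges on a prescribed domain for general smooth data.

The geometry is as follows. Consider the domain $U=\{0\le x^+\le Z,\ 0\le x^-\le T\}\times S^2$ and set

$$\Omega=Z-x^+.\tag{1}$$

A vacuum metric $g$ on $\Omega>0$ will be called *regular on $U$* if $\hat g=\Omega^2g$ is a smooth Lorentzian metric on all of $U$, and the level sets of $x^\pm$ are null and intersect in spatial spheres. The initial hypersurfaces are the outgoing $\Sigma_+=\{x^-=0\}$ and the ingoing $\Sigma_-=\{x^+=0\}$, meeting in a sphere $\Sigma$. The boundary $\Omega=0$ is part of $\mathscr I^+$.

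The conventions of Newman and Penrose [14] are adopted, including the signature $(+,-,-,-)$. The real tetrad vectors are

$$l_+=g^{-1}(dx^-),\qquad l_-=e^{-f}\hat g^{-1}(dx^+),\qquad e^f=\hat g^{-1}(dx^+,dx^-),\tag{2}$$

and $m$ is tangent to the spheres, with its phase propagated so that $\epsilon=\bar\epsilon$. The derivatives along $(l_+,l_-,m)$ are $(D,\Delta,\delta)$. Applying their commutators to $x^\pm$ shows that $\rho$ and $\mu$ are real and that

$$\kappa=\epsilon=\nu=0,\qquad \tau=\bar\alpha+\beta,\qquad \delta f=\tau-\bar\pi,\qquad \nu_-\equiv\Delta f=\gamma+\bar\gamma.\tag{3}$$

Since $m$ cannot be chosen globally, fields will be regarded as functions on the circle bundle of all choices $e^{i\chi}m$. Then $J=\partial/\partial\chi$ acts on a field of spin weight $w$ as multiplication by $iw$. The spin-covariant derivatives, cf. [15], are the vector fields $D$ and

$$\tilde\Delta=\Delta+i(\gamma-\bar\gamma)J,\qquad \eth=e^{i\chi}\big(\delta-i(\bar\alpha-\beta)J\big).\tag{4}$$

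Identify the circle bundle over $\Sigma$ with that of the unit sphere, namely $SO(3)$. Carry this identification along $\Sigma_-$ by $\tilde\Delta$ and then outward by $D$. With $\partial_\pm=\partial/\partial x^\pm$, this gives

$$D=\Omega^2e^f\partial_+,\qquad \tilde\Delta=\partial_--s,\qquad \eth=\Omega M,\tag{5}$$

where $s$ is a real and $M$ a complex vector field on $SO(3)$. Let $X=(X_1+iX_2)/\sqrt2$ be the operator $\eth$ of the unit sphere. Then $(X_1,X_2,J)$ is an invariant frame on $SO(3)$, preserving the Haar measure. The components of $M=M_0X+M_2\bar X+M_1J$ have the spin weights indicated by their subscripts, and $s$ is expanded likewise.

The Newman–Penrose commutators and the equations for $D\alpha$, $D\beta$, $D\gamma$ combine to give

$$\begin{aligned}
{}[D,\eth]&=(\bar\pi-\tau)D+\rho\eth+\sigma\bar\eth+i(\Psi_1+\sigma\pi-\rho\bar\pi)J,\\
[D,\tilde\Delta]&=-\nu_-D+(\bar\tau+\pi)\eth+(\tau+\bar\pi)\bar\eth-2\,\mathrm{Im}(\tau\pi+\Psi_2)J.
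\end{aligned}\tag{6}$$

The other vacuum Ricci identities to be used for evolution are

$$\begin{aligned}
D\rho&=\rho^2+|\sigma|^2, & \tilde\Delta\mu&=-\nu_-\mu-\mu^2-|\lambda|^2,\\
D\sigma&=2\rho\sigma+\Psi_0, & \tilde\Delta\lambda&=-(\nu_-+2\mu)\lambda-\Psi_4,\\
D\tau&=\rho(\tau+\bar\pi)+\sigma(\bar\tau+\pi)+\Psi_1, & \tilde\Delta\pi&=-\mu(\bar\tau+\pi)-\lambda(\tau+\bar\pi)-\Psi_3,\\
D\nu_-&=2|\tau|^2+2\,\mathrm{Re}(2\tau\pi+\Psi_2).
\end{aligned}\tag{7}$$

Applying the second commutator to $f$ and using (3),

$$\Delta Df=\nu_-Df+2|\pi|^2+2\,\mathrm{Re}(2\tau\pi+\Psi_2).\tag{8}$$

The slowly decaying term $|\tau|^2$ has cancelled here, which is what allows the choice (1) to give regular equations.

Now define rescaled fields by

$$\begin{gathered}
\rho=-\Omega e^f+\Omega^2\hat\rho,\qquad (\sigma,\pi)=\Omega^2(\hat\sigma,\hat\pi),\qquad (\tau,\mu,\lambda)=\Omega(\hat\tau,\hat\mu,\hat\lambda),\\
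Df=\Omega^3\nu_+,\qquad \Psi_j=\Omega^{5-j}\psi_j=\Omega^{5-j}\phi_j,
\end{gathered}\tag{9}$$

and abbreviate $q=e^f-\Omega\hat\rho$ and $\omega=\hat\tau+\Omega\bar{\hat\pi}$. The curvature has been given two names because $\psi_1,\dots,\psi_4$ will be integrated outward and $\phi_0,\dots,\phi_3$ inward, as independent unknowns. For any $\eta=\Omega^k\hat\eta$,

$$D\eta-k\rho\eta=\Omega^{k+2}(e^f\partial_+\hat\eta-k\hat\rho\hat\eta).$$

Substitution in (6)–(8) then yields the outgoing equations

$$\begin{aligned}
e^f\partial_+M&=\hat\rho M+\hat\sigma\bar M+i(\Omega\psi_1+\Omega\hat\sigma\hat\pi+q\bar{\hat\pi})J,\\
e^f\partial_+s&=-\bar\omega M-\omega\bar M+2\Omega\,\mathrm{Im}(\hat\tau\hat\pi+\psi_2)J,\\
e^f\partial_+\hat\rho&=\hat\rho^2+|\hat\sigma|^2+e^f\nu_+,\\
e^f\partial_+\hat\sigma&=2\hat\rho\hat\sigma+\Omega\phi_0,\\
e^f\partial_+\hat\tau&=\hat\rho\hat\tau+\hat\sigma\bar\omega-q\bar{\hat\pi}+\Omega\psi_1,\\
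e^f\partial_+\nu_-&=2|\hat\tau|^2+2\Omega\,\mathrm{Re}(2\hat\tau\hat\pi+\psi_2),
\end{aligned}\tag{10}$$

and the ingoing equations

$$\begin{aligned}
(\partial_--s)f&=\nu_-,\\
(\partial_--s)\nu_+&=\nu_-\nu_++2\Omega|\hat\pi|^2+2\,\mathrm{Re}(2\hat\tau\hat\pi+\psi_2),\\
(\partial_--s)\hat\mu&=-\nu_-\hat\mu-\Omega(\hat\mu^2+|\hat\lambda|^2),\\
(\partial_--s)\hat\lambda&=-(\nu_-+2\Omega\hat\mu)\hat\lambda-\psi_4,\\
(\partial_--s)\hat\pi&=-\hat\mu\bar\omega-\hat\lambda\omega-\psi_3.
\end{aligned}\tag{11}$$

The eight Bianchi identities become, for $j=0,1,2,3$,

$$\begin{aligned}
e^f\partial_+\psi_{j+1}&=\bar M\phi_j+(4-j)\hat\rho\psi_{j+1}+\big[(j+1)\Omega\hat\pi+(j-2)\bar{\hat\tau}\big]\phi_j-j\Omega\hat\lambda\phi_{j-1},\\
(\partial_--s)\phi_j&=M\psi_{j+1}+\big[(2-j)\nu_--(j+1)\Omega\hat\mu\big]\phi_j+(2j-5)\hat\tau\psi_{j+1}+(3-j)\hat\sigma\psi_{j+2}.
\end{aligned}\tag{12}$$

The system (10)–(12) is closed and contains no negative power of $\Omega$.

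In a regular space-time, all of these unknowns are smooth up to $\mathscr I^+$. To see this, note that $(\Omega^{-2}l_+,l_-,\Omega^{-1}m)$ is a smooth tetrad for $\hat g$. The connection on the circle bundle is the same for $g$ and $\hat g$, because $\delta\Omega=0$. Hence $f,\nu_-,M,s$ are smooth, and so are the commutator coefficients $\hat\rho$, $\hat\sigma$, $(\tau\pm\bar\pi)/\Omega$, $\mu$, $\lambda$. By Penrose's theorem [16], the Weyl tensor of a vacuum space-time vanishes on a smooth null infinity with spherical sections, so the $\psi_j$ and $\phi_j$ are smooth. Since $q>0$ near $\mathscr I^+$, the equations for $\hat\rho$ and $\hat\tau$ then show that $\nu_+$ and $\hat\pi$ are smooth. Finally, in the Ricci identities

$$D\lambda=\bar\eth\pi+\rho\lambda+\bar\sigma\mu+\pi^2,\qquad D\mu=\eth\pi+\rho\mu+\sigma\lambda+|\pi|^2+\Psi_2,\tag{13}$$

every term other than $\rho\lambda$ and $\rho\mu$ is $\Omega^2$ times a smooth function. As $\rho=-\Omega q$, the fields $\hat\lambda$ and $\hat\mu$ are also smooth.

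The waveform can be read off directly. Since $\mu$ and $\lambda$ vanish on $\mathscr I^+$, the metric induced by $\hat g$ on its sections is constant along the generators. If this metric is that of a unit sphere, $\Omega$ is a Bondi conformal factor. The Bondi news is then the rescaled shear of $\hat g^{-1}(dx^+)$,

$$N=e^f\hat\lambda\quad\text{on }\mathscr I^+.\tag{14}$$

Otherwise one subtracts Geroch's term [17], which is fixed by the metric of the initial section and is constant along the generators. This term, the Bondi coordinates and the strain obey further transport equations of the type (11). They may be appended to the system without affecting the convergence proofs.

To display the structure of the equations, collect the outgoing unknowns in $V_+$ and the ingoing unknowns in $V_-$, and regard $V=(V_+,V_-)$ as a real vector. The data are $V_+$ on $\Sigma_-$ and $V_-$ on $\Sigma_+$. They follow from the usual free data by integration along the generators [8,18]. The system reads

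$$\partial_+V_+=F_+(V)+e^{-f}B_+(V,V),\qquad \partial_-V_-=F_-(V)+B_-(V,V).\tag{15}$$

Here $F$ is a smooth function of $V$ and $\Omega$, which includes the algebraic terms produced by $J$. The true angular derivatives are contained in the bilinear expression

$$B(V,W)=A^1(V)X_1W+A^2(V)X_2W.\tag{16}$$

The matrices $A^a(V)$ are linear in $V$ and *symmetric*. Indeed, $s$ contributes a real multiple of the identity on the ingoing fields, while $M$ and $\bar M$ occupy conjugate positions in each pair (12). Note also that $B_+(V,W)$ involves derivatives of $W_-$ only.

If $B$ is dropped, different angles decouple, and the fields of odd spin weight may consistently be set to zero. The resulting system contains the second quasi-spherical approximation. In the present notation, that approximation consists of (13) and the equations for $D\rho$ and $D\nu_-$, all with $\tau=\pi=0$, together with their duals and

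$$\Psi_2=\rho\mu-\sigma\lambda-\tfrac12r^{-2},\qquad Dr=-\rho r,\qquad\Delta r=\mu r.\tag{17}$$

Define $\Psi_0$ and $\Psi_4$ by the shear equations in (7). Differentiating these expressions, using the truncated commutator $[D,\tilde\Delta]=-\nu_-D-2\,\mathrm{Im}\Psi_2\,J$, gives

$$D\Psi_2=3\rho\Psi_2-\lambda\Psi_0,\qquad D\Psi_4=\rho\Psi_4-3\lambda\Psi_2$$

and their duals. These are exactly what remains of (12).

The integration scheme restores $B$ in the following way. Fix an integer $L\ge4$. Let $\mathcal P_L$ be the space of fields, with the same spin weights as $V$, which contain only harmonics of degree $\ell\le L$. Choose $O(L^2)$ angles, called nodes, with positive weights which average all spherical harmonics of degree at most $3L$ exactly. A product of Gauss–Legendre points in $\cos\vartheta$ and equally spaced points in $\varphi$ will do.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the real inner product and norm defined by these weights. Let $\Pi$ be the orthogonal projection of nodal values onto $\mathcal P_L$. Write $\nabla=(X_1,X_2)$, $|W|_0=\sup|W|$ and $|W|_1=\sup(|W|+|\nabla W|)$, the suprema being over all angles.

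On $\mathcal P_L$, the nodal norm equals the $L^2$ norm. The eigenvalues of $X\bar X$ and the addition theorem therefore give

$$\|\nabla W\|\le CL\|W\|,\qquad |W|_0\le CL\|W\|,\qquad |W|_1\le CL^2\|W\|\qquad(W\in\mathcal P_L).\tag{18}$$

Here and below, constants are independent of $L$ and of the number of sweeps. For $W,H\in\mathcal P_L$, the scalar $H\cdot B(W,H)$ has spin weight zero and degree at most $3L$, so its nodal average equals its Haar average. Integrating by parts and using the symmetry of $A^a$,

$$|\langle H,B(W,H)\rangle|=\tfrac12\Big|\int_{SO(3)}H\cdot A^a(X_aW)H\Big|\le C|W|_1\|H\|^2.\tag{19}$$

Early sweeps may be far from the solution, so a cut-off is needed to prevent them from blowing up. Choose a number $\Gamma>0$. Let $\tilde B(W)$ be $B(W,W)$ multiplied by a smooth, compactly supported function of $|W|^2+|\nabla W|^2$, equal to one where $|W|+|\nabla W|\le\Gamma$. Let $\Gamma_1$ be the maximum of $|B(W,W)|$ on that set. Likewise, let $G(V,S)$ be

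$$\big(F_+(V)+e^{-f}S_+,\ F_-(V)+S_-\big)$$

multiplied by a smooth, compactly supported function of $|V|^2+|S|^2$, equal to one where $|V|\le\Gamma$ and $|S|\le\Gamma_1+1$. Then $G$ is bounded and globally Lipschitz. The source generated by a nodal field $Y$ is defined as $S[Y]=\Pi\tilde B(\Pi Y)$. By (18),

$$\|S[Y]-S[Y']\|\le CL\|Y-Y'\|.\tag{20}$$

The $n$th sweep consists of solving

$$\partial_\pm V^n_\pm=G_\pm\big(V^n,S[V^{n-1}]\big)\tag{21}$$

with the given data, separately at each node. As in [4], each unknown is differentiated in a single null direction, and no angular derivative of an unknown appears. The output is $\Pi V^n$. Any continuous $V^0$ may be used to start the iteration. If $V^0=0$, the first sweep is the truncation described above, apart from the cut-off, and is exact in spherical symmetry.

The error will be expressed in terms of the best approximation of the exact fields by harmonics,

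$$\varepsilon_L=\sup_{x^\pm}\ \inf_{P\in\mathcal P_{L/2}}|V-P|_1.\tag{22}$$

**(A)** *Let $V$ be the fields of a vacuum space-time which is regular on $U$, and let $\Gamma>\sup_U|V|_1$. Let $\varepsilon\ge\varepsilon_L$, and suppose that the data supplied to the scheme are continuous and within $\varepsilon$ of the exact data. There are constants $c,C,K>0$, depending only on the foliated space-time and the cut-offs, such that if $L^4\varepsilon\le c$, then for all $n\ge1$ and everywhere in $U$, including $\mathscr I^+$,*

$$|\Pi V^n-V|_0+L^{-1}|\Pi V^n-V|_1\le CL^3\varepsilon+CL\frac{(KL)^{n-1}}{(n-1)!}.\tag{23}$$

For smooth $V$, $\varepsilon_L$ decays faster than any power of $L$. It decays exponentially if $V$ is analytic in angle, uniformly on $U$. The last term in (23) is at most $CLe^{1-n}$ when $L\le(n-1)/(e^2K)$.

Thus, with exact data and $L$ a small fixed fraction of $n$, the errors in the metric, curvature and news are $O(n^{-k})$ for every $k$. In the analytic case they are $O(e^{-c'n})$ for some $c'>0$. The choice $L\approx n/\ln n$ gives the former rate without any knowledge of $K$. Inexact data need not satisfy the constraints.

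The proof has three steps. The first is to show that the sweeps converge at fixed $L$. Since $G$ is bounded and globally Lipschitz, the Volterra integral form of (21) has a unique continuous solution on the whole rectangle. Let $d_n(t)$ be the supremum of $\|V^{n+1}-V^n\|$ over $x^++x^-\le t$. Then $d_1\le C$, and (20) gives

$$d_n(t)\le C\int_0^t(d_n+Ld_{n-1})\,dt'.$$

Gronwall's inequality removes the first term in the integrand, at the cost of increasing $C$. Iterating gives $d_n\le C(KL)^{n-1}/(n-1)!$. Hence $V^n$ converges uniformly to a solution $V^\infty$ of $\partial_\pm V^\infty_\pm=G_\pm(V^\infty,S[V^\infty])$. The same argument shows that this solution is unique and that

$$\|V^n-V^\infty\|\le C\frac{(KL)^{n-1}}{(n-1)!}.\tag{24}$$

This step does not require an exact solution to exist.

The second step is an estimate on a single sphere. Let $Y$ and $E$ be nodal fields with $\|Y-V-E\|\le\varepsilon$, and put

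$$Q=G(Y,S[Y])-G(V,B(V,V)),\qquad W=\Pi Y.$$

Suppose that

$$\|E\|+\varepsilon\le c_0L^{-2},\tag{25}$$

where $c_0$ is a sufficiently small constant. The claim is that $|W|_1\le\Gamma$ and

$$(e^fQ_+,Q_-)=\Pi B(W,\Pi E)+\mathcal R,\qquad\|\mathcal R\|\le C(\|E\|+L\varepsilon),\tag{26}$$

where $f$ is the exact function.

To verify this, choose $P\in\mathcal P_{L/2}$ with $|V-P|_1\le\varepsilon$ and let $H=W-P$. Then $\|H-\Pi E\|\le2\varepsilon$, so (18) and (25) give $|H|_1\le Cc_0$. Therefore $|W|_1\le\Gamma$ for small $c_0$, and the first cut-off is inactive. Since $B(P,P)\in\mathcal P_L$,

$$S[Y]-B(V,V)=\Pi\big[B(W,H)+B(H,P)\big]+\big[B(P,P)-B(V,V)\big].\tag{27}$$

By (18), this is pointwise at most $CL^2\|H\|+C\varepsilon$, which is less than one for small $c_0$. So the second cut-off is inactive at $(V,S[Y])$. Consequently $G(V,S[Y])-G(V,B(V,V))$ is just (27), with its outgoing part multiplied by $e^{-f}$. The remaining contributions to $\mathcal R$ obey

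$$\begin{aligned}
\|G(Y,S[Y])-G(V,S[Y])\|&\le C(\|E\|+\varepsilon), & \|B(W,H-\Pi E)\|&\le CL\varepsilon,\\
\|B(H,P)\|&\le C(\|E\|+\varepsilon), & \|B(P,P)-B(V,V)\|&\le C\varepsilon.
\end{aligned}$$

This proves (26).

Now take the inner product of (26) with $E$. Since $\Pi$ is self-adjoint, (19) applies and gives

$$\langle e^fE_+,Q_+\rangle+\langle E_-,Q_-\rangle\le C(\|E\|^2+L^2\varepsilon^2).\tag{28}$$

The important feature is that the coefficient of $\|E\|^2$ does not grow with $L$. The two parts may also be estimated separately. The diagonal block of $B$ vanishes for the outgoing fields, and is controlled for the ingoing fields by (19) with $H=(0,\Pi E_-)$. Bounding the off-diagonal blocks by (18),

$$\langle E_\pm,Q_\pm\rangle\le C\big(\|E_\pm\|^2+L^2\|E_\mp\|^2+L^2\varepsilon^2\big).\tag{29}$$

The third step applies these inequalities to $Y=V^\infty$ and $E=V^\infty-V$, for which $\partial_\pm E_\pm=Q_\pm$. Suppose that (25) holds for $x^++x^-\le t$. In that region, (28) implies

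$$\partial_+\|e^{f/2}E_+\|^2+\partial_-\|E_-\|^2\le C(\|E\|^2+L^2\varepsilon^2).$$

Multiply by $e^{-k(x^++x^-)}$, with $k$ large enough to absorb the first term on the right. Integrating over any rectangle $[0,x^+]\times[0,x^-]$ in the region yields

$$\int_0^{x^-}\|E_+(x^+,y)\|^2dy+\int_0^{x^+}\|E_-(y,x^-)\|^2dy\le CL^2\varepsilon^2.\tag{30}$$

These are the integrals which arise when (29) is integrated along the two null directions. Gronwall's inequality therefore gives $\|E\|\le C_1L^2\varepsilon$, with $C_1\ge1$ independent of $t$.

If $(C_1+1)L^4\varepsilon\le c_0/2$, this recovers (25) with $c_0/2$ in place of $c_0$. Since (25) holds at $t=0$, continuity extends it to all of $U$, and $\|V^\infty-V\|\le C_1L^2\varepsilon$ everywhere. Combining this with (24) and applying (18) to $\Pi V^n-P$ gives (23). This completes the proof of (A).

In an application one knows the data, but not whether their development is regular on $U$. The behaviour of the scheme as $L\to\infty$ determines this as well.

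**(B)** *Take characteristic data satisfying the vacuum constraints, for which the fields $V$ are smooth on $\Sigma_-$ and on $\Sigma_+$ up to $\Omega=0$. Let $\Gamma$ exceed the maximum of $|V|_1$ on $\Sigma_+$. Then the data have a vacuum development which is regular on $U$, with $\sup_U|V|_1<\Gamma$, if and only if*

$$\Gamma'\equiv\liminf_{L\to\infty}\ \sup_U|\Pi V^\infty|_1<\Gamma.\tag{31}$$

Necessity follows from (23). For sufficiency, two local existence theorems are used.

- Cabet, Chruściel and Tagne Wafo [19] treat quasilinear symmetric hyperbolic systems in dual-null form, such as (15). If the data are smooth and the equations restricted to the two initial hypersurfaces have smooth solutions along their full length, then a smooth solution exists in a future neighbourhood of both hypersurfaces.
- Luk [20] shows that smooth data satisfying the vacuum constraints on two compact, intersecting null hypersurfaces have a vacuum development in a future neighbourhood of both.

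Smooth solutions of (15) are unique, by the energy argument leading to (30), with Haar integrals in place of nodal sums and $\varepsilon=0$. Let $T_*\le T$ be the supremum of the times $t$ for which a smooth solution exists on $x^-\le t$. The first theorem gives $T_*>0$.

This solution is a regular vacuum space-time, as follows. By (10),

$$e^f\partial_+(|M_0|^2-|M_2|^2)=2\hat\rho\,(|M_0|^2-|M_2|^2),$$

so $(f,M,s)$ define a smooth, non-degenerate metric $\hat g$. Fix $Z'<Z$. Consider the set of $t<T_*$ such that, on $[0,Z']\times[0,t]$, $V$ consists of the fields of a vacuum development of the data. This set contains $0$ and is closed. At any $t$ in the set, the hypersurfaces $x^-=t$ and $\Sigma_-$ carry vacuum data. By the second theorem, these have a vacuum development in a strip, in which the dual-null foliation is regular if the strip is thin enough. Its fields solve (15), and so coincide with $V$. Hence the set is also open and equals $[0,T_*)$. Since $Z'$ was arbitrary, the assertion follows.

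Next, the maximum of $|V|_1$ over $x^-\le t$ is continuous in $t$ and starts below $\Gamma$. Whenever it is below $\Gamma$, (A) applies to that smaller domain, on which the sweeps are unaffected by later data. Then (23) and (31) show that the maximum is at most $\Gamma'$. It follows that $|V|_1\le\Gamma'$ for all $x^-<T_*$.

This bound controls all higher derivatives. Let $\|\cdot\|_{(k)}$ be the Sobolev norm of order $k$ on $SO(3)$, and $\|\cdot\|_{(k),f}$ the same norm with weight $e^f$ in the measure. Differentiate (15) up to $k$ times in angle. The Moser product and commutator inequalities, the symmetry of $A^a$ and the bound on $\partial_+f=\Omega e^{-f}\nu_+$ give

$$\begin{aligned}
\partial_+\|V_+\|_{(k),f}^2+\partial_-\|V_-\|_{(k)}^2&\le C_k\big(1+\|V\|_{(k)}^2\big),\\
\partial_\pm\|V_\pm\|_{(k)}^2&\le C_k\big(1+\|V_\pm\|_{(k)}^2+\|V_\mp\|_{(k+1)}^2\big),
\end{aligned}$$

where $C_k$ depends on the solution only through $\Gamma$. As in (30), the first inequality bounds the null fluxes at every order. The second then bounds all angular derivatives uniformly for $x^-<T_*$.

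Null derivatives are bounded by induction on their number $k$. The equations express each of them through angular derivatives of lower ones, except for $\partial_-^kV_+$ and $\partial_+^kV_-$. These obey linear transport equations along $\partial_+$ and $\partial_--s$ respectively. The coefficients, sources and data in those equations are already bounded, together with their angular derivatives.

Thus $V$ extends smoothly to $x^-=T_*$. If $T_*<T$, the first existence theorem would continue it further, which is a contradiction. So $T_*=T$, proving (B).

For computation, the null coordinates must also be discretized. Divide each of $[0,Z]$ and $[0,T]$ into $1/h$ equal intervals and place $p$ Gauss points in each interval, cf. [21]. At each node and each Gauss value of $x^\mp$, represent $V_\pm$ by a continuous piecewise polynomial of degree $p$ in $x^\pm$, starting from the exact data. Beginning with $V^0=0$, impose

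$$\partial_\pm V^n_\pm=G_\pm\big(V^{n-1},S[V^{n-1}]\big)\tag{32}$$

at the $p^2$ Gauss points of every cell. The right side is now entirely known, so each sweep is a set of explicit quadratures.

**(C)** *For a space-time and cut-offs as in (A), fix $p\ge4$ and take $1/h=K_1L$ and $n=K_2L$, where $K_1,K_2$ are sufficiently large fixed integers. Then as $L\to\infty$, the scheme (32) determines $V$ throughout $U$, and in particular the news, with error $O(L^{5/2-p})$ in $O(L^6)$ arithmetic operations.*

An accuracy $\eta$ therefore costs $O(\eta^{-12/(2p-5)})$ operations, where the exponent can be made arbitrarily close to zero.

To prove this, label the cells by $(i,j)$. As a norm, take the maximum of $e^{-kLh(i+j)}\|Y\|$ over the Gauss points. By (20), a sweep has Lipschitz constant at most

$$CLh\sum_{i\ge0}e^{-kLhi}\le C(Lh+1/k).$$

This is less than $1/2$ if $k$ and $K_1$ are large. Hence there is a fixed point $V^\infty$, with $\|V^n-V^\infty\|\le C2^{-n}e^{2kL}\le Ce^{-L}$ if $K_2$ is large.

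Let $\tilde V_\pm$ be the piecewise polynomial with the exact data whose derivative interpolates $\partial_\pm V_\pm$ at the Gauss points. Then $\|\tilde V-V\|$ and $\varepsilon_L$ are both at most $\varepsilon=CL^{-p}$. The error $E=V^\infty-\tilde V$ has zero data and satisfies $\partial_\pm E_\pm=Q_\pm$ at the Gauss points. Moreover,

$$\|Q\|\le CL(\|E\|+\varepsilon)$$

holds without any smallness of $E$, by (20) and the case $Y=V$, $E=0$ of (26).

Let $f_{ij}$ be the exact $f$ at the initial corner of cell $(i,j)$. Let $y^+_{ij}$ and $y^-_{ij}$ be the Gauss averages of $\|e^{f_{ij}/2}E_+\|^2$ and $\|E_-\|^2$ over the edges through which these fields enter the cell. Use the same definitions on the final edges of the domain. Since $Lh$ is small, integrating the bound on $Q$ across the cell gives

$$\|E\|^2\le C(y^+_{ij}+y^-_{ij}+\varepsilon^2)$$

at its Gauss points, with the same bound for $E_\pm$ on their exit edges.

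Gauss quadrature in $x^\pm$ is exact for $E_\pm\cdot\partial_\pm E_\pm$, which has degree $2p-1$. Also $f-f_{ij}=O(h)$, so replacing $f$ by $f_{ij}$ in (28) costs only $ChL\|E\|(\|E\|+\varepsilon)$. Provided that (25) holds in the cell, it follows that

$$T(y^+_{i+1,j}-y^+_{ij})+Z(y^-_{i,j+1}-y^-_{ij})\le Ch\,(y^+_{ij}+y^-_{ij}+L^2\varepsilon^2).\tag{33}$$

The diagonal sums $\mathcal E_d=h\sum_{i+j=d}(Ty^+_{ij}+Zy^-_{ij})$ therefore satisfy

$$\mathcal E_{d+1}\le(1+Ch)\mathcal E_d+ChL^2\varepsilon^2,\qquad\mathcal E_0=0.$$

As $d\le2/h$, this gives $\mathcal E_{d+1}\le CL^2\varepsilon^2$, and hence $\|E\|\le CL^{3/2-p}$ in the cells of the next diagonal. For $p\ge4$ and large $L$, this implies (25) there. The bound thus holds in all cells by induction on $d$.

Passing to the supremum over angles costs one factor of $L$. Extending the Gauss values to each closed cell by polynomials adds an error $O(h^p)$. Finally, there are $O(L)$ sweeps over $O(L^2)$ spheres, and the harmonic transforms on a product grid take $O(L^3)$ operations per sphere. This proves (C).

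It remains to see whether the iteration and the band limit are really needed. Both questions can be answered in linear theory.

**(D)** *There are linear waves on flat space-time for which the quasi-spherical waveform has a relative error of order one. There is also a smooth linear wave, and a constant $d$, such that the linearized sweeps (21), started from $V^0=0$, diverge along any sequence $n\to\infty$ with $L\ge dn+2$. They likewise diverge with no band limit.*

In flat space-time take $x^-=t-r$, $\Omega=2/(t+r)$, $Z=1/R$ and $T<2R$, so that $\Sigma$ has radius $R$. With $\hat r=\Omega r=1-\frac12\Omega x^-$, the background has

$$f=s=0,\qquad M=X/\hat r,\qquad\hat\rho=-\partial_+\ln\hat r,\qquad\Omega\hat\mu=\partial_-\ln\hat r.$$

On linearization, the pair $j=3$ of (12) decouples. In terms of $a=\hat r\psi_4$ and $b=\hat r^4\phi_3$, it reads

$$\partial_+a=\hat r^{-4}\bar Xb,\qquad\partial_-b=\hat r^2Xa.\tag{34}$$

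Take flat data on $\Sigma_+$, so that $b=0$ there. On $\Sigma_-$, where $\psi_4$ is freely specifiable, let $a$ be $a_0=(1-x^-/2R)^{-4}$ times a harmonic of spin weight $-2$ and degree $\ell$. On this harmonic $\bar XX=-\Lambda$, where $\Lambda=\frac12(\ell-1)(\ell+2)$. Suppressing the harmonic,

$$a=a_0-\Lambda\mathcal Ka,\qquad\mathcal Ka=\int_0^{x^+}\hat r^{-4}\int_0^{x^-}\hat r^2a\;dx^-dx^+.\tag{35}$$

Substituting $a=a_0\,u(z)$ with $z=x^+x^-/2\hat r$ gives the hypergeometric equation

$$z(1-z)u''+(1+2z)u'+2\Lambda u=0,\qquad u(0)=1.$$

Its regular solution is $(1-z)^4P^{(0,4)}_{\ell-2}(1-2z)$, where $P^{(0,4)}_{\ell-2}$ is a Jacobi polynomial. The exact waveform is therefore

$$\psi_4=P^{(0,4)}_{\ell-2}(1-x^-/R)\quad\text{on }\mathscr I^+.\tag{36}$$

Both quasi-spherical approximations give $\partial_+a=0$ in this setting, and hence $\psi_4=a_0$ on $\mathscr I^+$. For the quadrupole at $x^-=R$, this is $16$ times the exact value, however small the amplitude. At early times the relative error is $\Lambda x^-/R$ to leading order. Small asphericity alone therefore does not guarantee an accurate waveform.

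For $\ell\le L$, the $n$th sweep gives

$$a^n=\sum_{i=0}^{j}(-\Lambda\mathcal K)^ia_0,\qquad j=\lfloor(n-1)/2\rfloor.$$

At $(x^+,x^-)=(Z,T)$ this is a polynomial of degree $2j$ in $\ell$. Since $a_0\ge1$ and $1-T/2R\le\hat r\le1$, its leading coefficient has modulus at least $(c_1/2)^j/(j!)^2$, where $c_1=(1-T/2R)^2T/R$.

The $2j$th finite difference of this polynomial, with integer step $d$, equals $(2j)!\,d^{2j}$ times the leading coefficient. In modulus, it is also at most $4^j$ times the largest of the values involved. Hence $|a^n|\ge(c_1d^2/8)^j$ for some $\ell$ between $2$ and $2+2jd$.

Fix $d$ so that $c_1d^2\ge8e$, and superpose one normalized harmonic of each degree with amplitude $e^{-\sqrt\ell}$. The exact solution is smooth, since the derivatives of the Jacobi polynomials grow only polynomially with $\ell$. Aliasing in $\Pi$ involves only degrees above $2L$, and so changes the retained amplitudes by $o(e^{-\sqrt L})$. If $L\ge dn+2$ and $n$ is large, some harmonic of the computed waveform therefore has amplitude at least

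$$\tfrac12\exp\big(j-\sqrt{2+2jd}\,\big),$$

which tends to infinity. This proves (D).

Convergence for all smooth linear data thus requires $L=O(n)$. On the other hand, the output contains no harmonics above $L$, so its $L^2$ error is at least the corresponding tail of the exact solution. For this scheme, the rates obtained from (23) can be improved only in the ratio $L/n$ and in the polynomial factors.

In the application to black holes, the data on $\Sigma_\pm$ would be specified outside the merger, with $\Sigma_-$ ending before it meets the event horizon. The results place no bound on the angular momentum, the asphericity or the strength of the radiation. They do require a smooth $\mathscr I^+$ and a dual-null foliation free of caustics. They concern a finite interval of retarded time, and the constants may grow rapidly with its length. These constants have not been evaluated and no numerical implementation is reported, so the practical efficiency of the scheme remains to be determined. Within these limits, repeated quasi-spherical integration yields the waveform of the full Einstein equations to any desired accuracy.
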